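\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Asymptotic Completeness and Universal Preparability]
{A Short Proof of the Equivalence of Asymptotic Completeness
and Universal Preparability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{repeated interaction, transition, preparability, tightness,
asymptotic completeness}

\begin{abstract}
Gohm, Haag and K\"ummerer proved that, for a tight transition on $\CB(\CH)$,
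asymptotic completeness is equivalent to universal preparability of all normal
states, to topological transitivity, and to an injectivity condition. We give a
short self-contained proof of their theorem. The ergodic theory of positive maps
in the original argument is replaced by the theorems of Pythagoras and
Hahn--Banach, and one formula provides preparing sequences for all normal
states. The proof allows an arbitrary von Neumann algebra in place of
$\CB(\CH)$, and it shows that the irreducibility required in the injectivity
condition is automatic.
\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with steering a quantum system by repeated interactions.
It gives a short proof of a theorem of Gohm, Haag and K\"ummerer
\cite[Theorem 6.1]{GHK} which says when such steering is possible. We begin with
an informal account of the question and of earlier work.

A system with observable algebra $\CA$ meets, one at a time, copies of a second
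system with observable algebra $\CC$. In the micromaser, for instance, the first
system is a field mode in a cavity and the copies are atoms flying through it.
After $n$ encounters an observable $a\in\CA$ has turned into an element $J_n(a)$
of $\CA\otimes\CC^{\otimes n}$. Averaging out the first factor in a stationary
state leaves an observable $\Phi_n(a)$ of the copies alone. \emph{Asymptotic
completeness}, a notion due to K\"ummerer and Maassen \cite{KM00} and developed
in \cite{Go04,GKL06}, requires that the defect
$D_n(a)=J_n(a)-\one\otimes\Phi_n(a)$ tends to zero in mean square. Wellens,
Buchleitner, K\"ummerer and Maassen \cite{WBKM00} used this property to prepare
states of the field by choosing a state of the atoms. The theorem of \cite{GHK}
states that for $\CA=\CB(\CH)$, under a tightness assumption, asymptotic
completeness is necessary and sufficient for the preparability of all normal
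states.

The difficult step is to derive asymptotic completeness from the mere
injectivity of $a\mapsto(\Phi_n(a))_n$. In finite dimensions this goes back to
\cite[Theorem 4.2]{KM00}, see \cite[Remark 6.2]{GHK}. A related result of Gohm
\cite[Theorem 5.2]{Go10} holds in any dimension but assumes a uniform lower
bound in place of injectivity. The only earlier proof of the full theorem known
to us is the one in \cite{GHK}. It starts from a criterion of \cite{Go04,GKL06},
by which one has to show that a certain vector state is absorbing for a
completely positive map. This is then done with a non-commutative Prokhorov
theorem, the mean ergodic theorem, a decomposition of stationary states by
subharmonic projections, the irreducibility of a dual map on the commutant, and
a Radon--Nikodym argument.

Our proof uses none of these tools. The numbers $\|\Phi_n(a)\|$, taken in mean
square, are increasing and bounded, so their increments tend to zero. By
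Pythagoras' theorem this means that the defect $D_n(a)$ tends to zero after
$\Phi_m$ has been applied to its first factor, for each fixed $m$. If the
$\Phi_m$ separate the points of $\CA$, then by the Hahn--Banach theorem we may
replace $\Phi_m$ by any normal functional. Tightness says that finitely many
normal functionals detect the whole defect up to a small error, and so the
defect tends to zero. The first of these steps is the familiar argument for
$L^2$-bounded martingales. The new point is to apply it to the defect as a
bounded sequence of operators, for which density in the predual can take the
place of a uniform lower bound.

The note is arranged as follows. Section~\ref{sec:def} contains the definitions.
In Section~\ref{sec:prep} we write down a universally preparing sequence for an
arbitrary normal state. The formula extends the one used for pure states in
\cite{GHK}, and we verify it for all initial and target states at once.
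Section~\ref{sec:inj} carries out the argument sketched above. In
Section~\ref{sec:main} we deduce the equivalences, Theorem~\ref{th:main}.

Finally we fix some notation. Tensor products of algebras are von Neumann tensor
products, $\CA_*$ is the predual of $\CA$, and $\CA'$ is its commutant. Inner
products are linear in the second variable. For a state $\mu$ we put
$\|x\|_\mu=\mu(x^*x)^{1/2}$, and for vectors $\eta,\xi$ we put
$\omega_{\eta,\xi}=\langle\eta,\cdot\,\xi\rangle$. The associated slice map is
given by
\begin{equation}\label{eq:slice}
(\omega_{\eta,\xi}\otimes\id)(z)\,\kappa
=(\langle\eta|\otimes\one)\,z\,(\xi\otimes\kappa),
\end{equation}
where $\langle\eta|$ is the functional $\langle\eta,\cdot\,\rangle$. For every
normal functional $\omega$ we have
$\|(\omega\otimes\id)(z)\|\le\|\omega\|\,\|z\|$. Apart from basic properties of
tensor products and of the GNS construction, we use two textbook facts about a
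von Neumann algebra $\CA$ with a separating vector $\Omega$: the subspace
$\CA'\Omega$ is dense, and every normal state on $\CA$ is a vector state
\cite[Theorem 7.2.3]{KR86}. (For $\CB(\CH)$ with a faithful normal state, the
GNS space consists of the Hilbert--Schmidt operators, and the vector in question
is the square root of the density matrix.)

\section{Transitions and Preparability}\label{sec:def}

In this section we recall the notions which occur in the theorem.

\begin{Definition}[\cite{GKL06}]
A \emph{transition} is an injective normal unital $*$-homomorphism
$J\colon\CA\to\CA\otimes\CC$, where $\CA$ and $\CC$ are von Neumann algebras. It
is \emph{irreducible} if no projection $p\in\CA$ other than $0$ and $\one$
satisfies $J(p)\le p\otimes\one$.
\end{Definition}

Put $\CC_n=\CC^{\otimes n}$. The iterates $J_n\colon\CA\to\CA\otimes\CC_n$ are
determined by
\begin{equation}\label{eq:iterate}
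J_1=J,\qquad J_{m+n}=(J_m\otimes\id)J_n\qquad(m,n\ge1).
\end{equation}

\begin{Definition}[\cite{GHK}]
Let $\sigma$ and $\rho$ be normal states on $\CA$. We say that $\rho$ is
\emph{$J$-preparable from $\sigma$} if there are integers $n_k\ge1$ and normal
states $\theta_k$ on $\CC_{n_k}$ with
\[
\lim_{k\to\infty}(\sigma\otimes\theta_k)J_{n_k}(a)=\rho(a)
\qquad\text{for all }a\in\CA .
\]
If one sequence $(\theta_k)$ serves for every $\sigma$, then $\rho$ is
\emph{universally $J$-preparable}. The transition is \emph{topologically
transitive} if each normal state is $J$-preparable from each normal state.
\end{Definition}

From now on we fix a transition $J$ and faithful normal states $\varphi$ on
$\CA$ and $\psi$ on $\CC$ with $(\varphi\otimes\psi)J=\varphi$. The product
states $\psi_n=\psi^{\otimes n}$ and $\varphi\otimes\psi_n$ are faithful, and
$(\varphi\otimes\psi_n)J_n=\varphi$ by induction. For $a\in\CA$ define
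\[
\Phi_n(a)=(\varphi\otimes\id)J_n(a)\in\CC_n,\qquad
D_n(a)=J_n(a)-\one\otimes\Phi_n(a)\in\CA\otimes\CC_n .
\]
The map $\Phi_n$, which is written $Q_nJ_n$ in \cite{GHK}, is normal, unital and
completely positive. In particular $\|D_n(a)\|\le2\|a\|$.

\begin{Definition}[\cite{KM00,GKL06}]
The transition $J$ is \emph{asymptotically complete} if
$\|D_n(a)\|_{\varphi\otimes\psi_n}\to0$ for all $a\in\CA$.
\end{Definition}

We let $\CA$ and $\CC$ act on their GNS spaces $\CH_\varphi$ and $\CK$, with
cyclic and separating unit vectors $\Omega$ and $\Psi$. Put
$\CK_n=\CK^{\otimes n}$ and $\Psi_n=\Psi^{\otimes n}$. By stationarity there are
isometries
\[
v_n\colon\CH_\varphi\to\CH_\varphi\otimes\CK_n,\qquad
v_n\,a\Omega=J_n(a)(\Omega\otimes\Psi_n).
\]
They satisfy $J_n(a)v_n=v_na$ because $J_n$ is multiplicative, and
$v_{m+n}=(v_m\otimes\one)v_n$ by \eqref{eq:iterate}. Hence the map
$Z'(x)=v_1^*(x\otimes\one)v_1$ on $\CB(\CH_\varphi)$ has the powers
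$(Z')^n(x)=v_n^*(x\otimes\one)v_n$. We need this map only to state the
hypothesis of the theorem.

\begin{Definition}[\cite{GHK}, based on \cite{FR01}]
The transition $J$ is \emph{tight} if for each normal state $\theta$ on
$\CB(\CH_\varphi)$ and each $\epsilon>0$ some finite rank projection $p$ on
$\CH_\varphi$ satisfies $\theta((Z')^n(p))>1-\epsilon$ for all $n$.
\end{Definition}

Applied to vector states, tightness gives for each $\xi\in\CH_\varphi$ and
$\epsilon>0$ a finite rank projection $p$ with
\begin{equation}\label{eq:tight}
\|((\one-p)\otimes\one)\,v_n\xi\|^2\le\epsilon\qquad\text{for all }n.
\end{equation}

\section{A Formula for Universally Preparing Sequences}\label{sec:prep}

Consider the contractions
$w_n=(\langle\Omega|\otimes\one)v_n\colon\CH_\varphi\to\CK_n$. By
\eqref{eq:slice} we have $w_n\,a\Omega=\Phi_n(a)\Psi_n$. To prepare the state
given by a vector $\xi$ we feed in the state given by $w_n\xi$.

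\begin{Proposition}\label{prop:prep}
If $J$ is asymptotically complete, then every normal state on $\CA$ is
universally $J$-preparable.
\end{Proposition}

\begin{proof}
Asymptotic completeness says that
\begin{equation}\label{eq:ac}
\|v_n\xi-\Omega\otimes w_n\xi\|\to0
\end{equation}
for $\xi\in\CA\Omega$. As $v_n$ and $w_n$ are contractions, this holds for all
$\xi\in\CH_\varphi$. Since $v_n$ is isometric, it follows that
$\langle w_n\eta,w_n\xi\rangle\to\langle\eta,\xi\rangle$ for all $\eta,\xi$.

For $a\in\CA$ and $\zeta,\xi\in\CH_\varphi$ we claim that
\begin{equation}\label{eq:intertwine}
\|J_n(a)(\zeta\otimes w_n\xi)-\zeta\otimes w_na\xi\|\to0 .
\end{equation}
For $\zeta=\Omega$ this follows from $J_n(a)v_n\xi=v_na\xi$ and \eqref{eq:ac}.
If $y\in\CA'$, then $y\otimes\one$ commutes with $J_n(a)$, and applying it gives
the claim for $\zeta=y\Omega$. These vectors are dense. The vector in
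\eqref{eq:intertwine} is linear in $\zeta$ with norm at most
$2\|a\|\,\|\xi\|\,\|\zeta\|$, so the claim holds for all $\zeta$.

Now write the target state as $\rho=\omega_{\xi,\xi}$ with a unit vector $\xi$.
Then $\|w_n\xi\|\to1$. Let $\theta_n$ be the state on $\CC_n$ given by the
vector $w_n\xi/\|w_n\xi\|$, and put $\theta_n=\psi_n$ for the finitely many $n$
with $w_n\xi=0$. Any normal state on $\CA$ has the form
$\sigma=\omega_{\zeta,\zeta}$ with $\|\zeta\|=1$, and \eqref{eq:intertwine}
yields
\begin{align*}
\|w_n\xi\|^2\,(\sigma\otimes\theta_n)J_n(a)
&=\langle\zeta\otimes w_n\xi,\,J_n(a)(\zeta\otimes w_n\xi)\rangle\\
&=\langle w_n\xi,w_na\xi\rangle+o(1)
\;\longrightarrow\;\langle\xi,a\xi\rangle=\rho(a).
\end{align*}
The sequence $(\theta_n)$ does not depend on $\sigma$, so the proof is complete.
\end{proof}

\section{Injectivity and Tightness}\label{sec:inj}

We turn to the step from injectivity to asymptotic completeness. It starts from
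two instances of Pythagoras' theorem.

\begin{Lemma}\label{lem:pyth}
For $a\in\CA$ and $m,n\ge1$,
\begin{align}
\|D_n(a)\|_{\varphi\otimes\psi_n}^2
&=\|a\|_\varphi^2-\|\Phi_n(a)\|_{\psi_n}^2,\label{eq:p1}\\
\|(\Phi_m\otimes\id)D_n(a)\|_{\psi_{m+n}}^2
&=\|\Phi_{m+n}(a)\|_{\psi_{m+n}}^2-\|\Phi_n(a)\|_{\psi_n}^2.\label{eq:p2}
\end{align}
Consequently $\|\Phi_n(a)\|_{\psi_n}$ is nondecreasing and bounded, and both
sides of \eqref{eq:p2} tend to $0$ as $n\to\infty$.
\end{Lemma}

\begin{proof}
By \eqref{eq:slice}, the orthogonal projection of $J_n(a)(\Omega\otimes\Psi_n)$
onto $\Omega\otimes\CK_n$ is $\Omega\otimes\Phi_n(a)\Psi_n$. The difference of
these vectors is $D_n(a)(\Omega\otimes\Psi_n)$, which gives \eqref{eq:p1}.

From \eqref{eq:iterate} we get $(\Phi_m\otimes\id)J_n=\Phi_{m+n}$. Since
$\Phi_m(\one)=\one$ and $\psi_m\Phi_m=\varphi$, it follows that
\[
(\Phi_m\otimes\id)D_n(a)=\Phi_{m+n}(a)-\one\otimes\Phi_n(a),\qquad
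(\psi_m\otimes\id)\Phi_{m+n}(a)=\Phi_n(a).
\]
By the second identity, the orthogonal projection of $\Phi_{m+n}(a)\Psi_{m+n}$
onto $\Psi_m\otimes\CK_n$ is $\Psi_m\otimes\Phi_n(a)\Psi_n$. Together with the
first identity this gives \eqref{eq:p2}.
\end{proof}

\begin{Proposition}\label{prop:inj}
If $J$ is tight and the map $a\mapsto(\Phi_n(a))_{n\ge1}$ is injective on $\CA$,
then $J$ is asymptotically complete.
\end{Proposition}

\begin{proof}
Fix $a\in\CA$ and consider the linear space
\[
V=\big\{\omega\in\CA_*\colon\
\|(\omega\otimes\id)D_n(a)\|_{\psi_n}\to0\ \text{as}\ n\to\infty\big\}.
\]
It is norm closed, because
$\|(\omega\otimes\id)D_n(a)\|_{\psi_n}\le2\|a\|\,\|\omega\|$ for all $n$. For
$m\ge1$ and $\eta\in\CK_m$ it contains the functional
$\omega=\langle\eta,\Phi_m(\cdot)\Psi_m\rangle$, because \eqref{eq:slice} and
Lemma~\ref{lem:pyth} give
\[
\|(\omega\otimes\id)D_n(a)\|_{\psi_n}
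\le\|\eta\|\;\|(\Phi_m\otimes\id)D_n(a)\|_{\psi_{m+n}}\to0 .
\]
If all these functionals vanish at $b\in\CA$, then $\Phi_m(b)\Psi_m=0$ for all
$m$. Since $\Psi_m$ is separating, $\Phi_m(b)=0$ for all $m$, and so $b=0$ by
injectivity. As $\CA$ is the dual space of $\CA_*$, the Hahn--Banach theorem
shows that $V=\CA_*$.

Given $\epsilon>0$, choose $p$ as in \eqref{eq:tight} for $\xi=a\Omega$.
Enlarging $p$, we may assume that $p\Omega=\Omega$. Then $(\one-p)\otimes\one$
annihilates the last term in
\[
D_n(a)(\Omega\otimes\Psi_n)=v_na\Omega-\Omega\otimes\Phi_n(a)\Psi_n .
\]
Split this vector by the projection $p\otimes\one$ and expand in an orthonormal
basis $e_1,\dots,e_r$ of $p\CH_\varphi$. With \eqref{eq:slice} we obtain
\[
\|D_n(a)\|_{\varphi\otimes\psi_n}^2
=\sum_{i=1}^r\|(\omega_{e_i,\Omega}\otimes\id)D_n(a)\|_{\psi_n}^2
+\|((\one-p)\otimes\one)\,v_na\Omega\|^2 .
\]
The finite sum tends to $0$ because $V=\CA_*$, and the last term is at most
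$\epsilon$. Since $\epsilon$ was arbitrary,
$\|D_n(a)\|_{\varphi\otimes\psi_n}\to0$.
\end{proof}

\section{Equivalent Forms of Asymptotic Completeness}\label{sec:main}

The theorem now follows from the two propositions. For $\CA=\CB(\CH)$, and
without the additional condition (d0), it is \cite[Theorem 6.1]{GHK}, whose
labels we keep.

\begin{Theorem}\label{th:main}
Let $\CA$ and $\CC$ be von Neumann algebras with faithful normal states
$\varphi$ and $\psi$. Let $J\colon\CA\to\CA\otimes\CC$ be a transition with
$(\varphi\otimes\psi)J=\varphi$, and suppose that it is tight. The following
conditions are equivalent.
\begin{itemize}
\item[(a)] $J$ is asymptotically complete.
\item[(b1)] Every normal state on $\CA$ is universally $J$-preparable.
\item[(b2)] The only element of $\CA$ at which all universally $J$-preparable
normal states vanish is $0$.
\item[(c)] $J$ is topologically transitive.
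\item[(d0)] The map $a\mapsto(\Phi_n(a))_{n\ge1}$ is injective on $\CA$.
\item[(d1)] This map is injective and $J$ is irreducible.
\item[(d2)] This map is isometric, that is,
$\sup_n\|\Phi_n(a)\|_{\psi_n}=\|a\|_\varphi$ for all $a\in\CA$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) $\Leftrightarrow$ (d2). By Lemma~\ref{lem:pyth} the supremum is a limit, so
this follows from \eqref{eq:p1}.

(a) $\Rightarrow$ (b1) is Proposition~\ref{prop:prep}.

(b1) $\Rightarrow$ (b2) holds because the normal states separate the points of
$\CA$, and (b1) $\Rightarrow$ (c) holds by definition.

(b2) $\Rightarrow$ (d0) and (c) $\Rightarrow$ (d0). Suppose that $\Phi_n(a)=0$
for all $n$. If $\rho$ is $J$-preparable from $\varphi$, then
\[
\rho(a)=\lim_k\,(\varphi\otimes\theta_k)J_{n_k}(a)
=\lim_k\,\theta_k(\Phi_{n_k}(a))=0 .
\]
Under either hypothesis such states $\rho$ separate the points of $\CA$, so
$a=0$.

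(d0) $\Rightarrow$ (d1). Let $p\in\CA$ be a projection with
$J(p)\le p\otimes\one$. The faithful state $\varphi\otimes\psi$ takes the value
$\varphi(p)$ on both sides, so $J(p)=p\otimes\one$. Hence $J_n(p)=p\otimes\one$
and $\Phi_n(p-\varphi(p)\one)=0$ for all $n$. By (d0) the projection $p$ is a
scalar, so it is $0$ or $\one$.

(d1) $\Rightarrow$ (a) follows from Proposition~\ref{prop:inj}.
\end{proof}

\begin{Remark}
Two of the easy steps are known arguments: the equivalence of (a) and (d2) is
from \cite{GKL06}, and the deduction of injectivity from (b2) or (c) is the one
in \cite{GHK}. If $\CA=\CB(\CH)$ and $\xi=q\Omega/\|q\Omega\|$ for a rank one
projection $q\in\CB(\CH)$, then the states $\theta_n$ in
Proposition~\ref{prop:prep} are those used in \cite{GHK}. There they are shown
to prepare a pure state from $\varphi$, and other initial and target states are
reached by domination, approximation and $\sigma$-convex combination.
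Formula \eqref{eq:intertwine} replaces these steps. Since $\theta_n$ is a state
on $\CC_n$ for every target state, we also recover \cite[Corollary 6.3]{GHK}.
\end{Remark}

\begin{Remark}
The norms in (d2) are those used in the proof of \cite[Theorem 6.1]{GHK}.
Isometry for the operator norms, $\sup_n\|\Phi_n(a)\|=\|a\|$, is a further
equivalent condition. It clearly implies (d0). Conversely, assume (a). Putting
$\zeta=\Omega$ in \eqref{eq:intertwine} and taking the inner product with
$\Omega\otimes w_n\eta$ gives
\[
\langle w_n\eta,\Phi_n(a)w_n\xi\rangle\to\langle\eta,a\xi\rangle
\qquad(\eta,\xi\in\CH_\varphi).
\]
As $w_n$ and $\Phi_n$ are contractions, $\|a\|\le\sup_n\|\Phi_n(a)\|\le\|a\|$.
\end{Remark}

\end{document}
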